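\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Short Proofs of the Optimal Tail Estimates for Differential
Equations Driven by Fractional Brownian Motion}
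\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boedihardjo, Geng and Wang recently determined the optimal tail exponents
for differential equations driven by a fractional Brownian motion with
Hurst parameter $H>1/4$. We give short proofs of all five of their main
theorems, under the same hypotheses and with the same exponents.

The lower estimates follow from the pigeonhole principle, applied to a
finite set of deterministic Cameron--Martin shifts. The $(2H+1)$-Weibull
upper estimate for their elliptic examples follows from an explicit Lyapunov
function and a telescoping sum. For periodic planar systems, we show that
any one orbit of linear growth, stable or not, forces a Gaussian lower tail.
This removes the need to classify torus foliations.
\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

Let $B$ be a $d$-dimensional fractional Brownian motion (fBM) with Hurst
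parameter $H\in(1/4,1)$, $H\neq1/2$, and let $X$ be the rough path solution of
\begin{equation}\label{eq:SDE}
dX_t=V_0(X_t)\,dt+V(X_t)\,dB_t,\qquad X_0=x_0\in\R^N,\quad 0\le t\le1.
\end{equation}
Here $V=(V_1,\dots,V_d)$, and all the vector fields are of class
$C_b^\infty$. The system is \emph{uniformly elliptic} if
$VV^T\ge\lambda\,\mathrm{id}$ everywhere, for some $\lambda>0$. We say that
$X_1$ has a \emph{$\beta$-Weibull lower tail} if there is a constant $C$ with
\[
\PP(|X_1-x_0|>R)\ge e^{-CR^\beta}\qquad\text{for all large }R.
\]
Upper tails are defined by the reverse inequality with some $C>0$, and
\emph{Gaussian} means $\beta=2$. The problem is to find the correct $\beta$.

\subsection{Earlier results}

\subsubsection*{Young's regime}
For $H>1/2$, Baudoin, Ouyang and Tindel \cite{BOT14} proved a Gaussian upper
tail. A matching lower estimate for elliptic systems was stated in
\cite{BKT16}. Boedihardjo, Geng and Wang \cite{BGW26} showed by example that
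it can fail in several dimensions, and that the best general exponent is
$2H+1$.

\subsubsection*{Rough regime}
For $H<1/2$, the estimate of Cass, Litterer and Lyons \cite{CLL13}, as refined
in \cite{BNOT16}, gives a $(2H+1)$-Weibull upper tail. The exponent was shown
to be sharp for a line integral in \cite{BG24}, and then for a large class of
noncommutative systems in \cite{BGW26}.

\subsection{Main results}

The following five theorems are the main results of \cite{BGW26}, with the
lettering used there. We know of no other earlier proofs. Our contribution is
to simplify the arguments.

\subsubsection*{The optimal lower estimate for elliptic systems}

\begin{theoremA}
A uniformly elliptic system has \textup{(i)} a $(2H+1)$-Weibull lower tail if
$H>1/2$, and \textup{(ii)} a Gaussian lower tail if $H<1/2$.
\end{theoremA}

\begin{theoremB}
Let $H>1/2$. There are uniformly elliptic systems, with $(N,d)=(1,2)$ and with
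$(N,d)=(2,2)$, for which $\sup_{t\le1}|X_t|$ has a $(2H+1)$-Weibull upper tail.
\end{theoremB}

\subsubsection*{Gaussian lower tails in Young's regime}

\begin{theoremC}
Let $H>1/2$. Assume Condition \textup{(H)}: there are a unit vector
$u\in\R^d$ and $F\in C^2(\R^N)$, with $DF$ and $D^2F$ bounded, such that
$\inf_x\langle\nabla F(x),V(x)u\rangle>0$. Then $X_1$ has a Gaussian lower
tail. It suffices here that the vector fields be $C_b^2$.
\end{theoremC}

\begin{theoremD}
Let $H>1/2$ and $N=d=2$. If $V_1,V_2$ are $\Z^2$-periodic and everywhere
linearly independent, then $X_1$ has a Gaussian lower tail.
\end{theoremD}

\subsubsection*{Noncommutative systems in the rough regime}

For a word $I=(i_1,\dots,i_k)$ in the letters $1,\dots,d$, write $|I|=k$ and
$V_I=[V_{i_1},[\dots,[V_{i_{k-1}},V_{i_k}]\dots]]$.

\begin{theoremE}
Let $H<1/2$. Assume Condition \textup{(NC)}: there are $r\ge2$ and a smooth
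$F:\R^N\to\R$, with $DF,\dots,D^{r+1}F$ bounded, such that
$\inf_x\max_{2\le|I|\le r}|V_IF(x)|>0$. Then $X_1$ has a $(2H+1)$-Weibull
lower tail.
\end{theoremE}

Theorems B and D are proved in \cite{BGW26} for $V_0=0$. The proofs below
allow a drift.

\subsection{The main mechanism}

Three observations account for the simplification.

\subsubsection*{Exponentially many shifts can be tried}
To travel a distance of order $n$, one steers the solution in $n$ steps,
reacting to the noise. If each step offers boundedly many choices, only
$e^{O(n)}$ controls can arise. One of these \emph{deterministic} controls
must therefore succeed with probability $e^{-O(n)}$, and this loss is
negligible beside $e^{-n^2}$ or $e^{-n^{2H+1}}$. Adapted shifts, Girsanov's
theorem, stopping times and the Volterra representation are then
unnecessary. Plancherel's theorem gives the required norms, with no
fractional calculus.

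\subsubsection*{A constant control has a Lyapunov function}
In the examples of Theorem B, each direction $u$ admits a function
$|x|+O(1)$ that hardly increases along $Vu$. We compare the driver with a
polygon having $n$ sides and change the function at each corner, at a total
cost $O(n)$. This one argument covers both examples. In \cite{BGW26} they are
treated separately, by estimating oscillations and by counting turns of the
control during annulus crossings.

\subsubsection*{An unstable orbit is cheap to follow}
The proof of Theorem D in \cite{BGW26} looks for a motion that is stable under
noise. For this it classifies the foliations of the torus, and selects a
hyperbolic periodic orbit when there is a Reeb component. However, the noise
accumulated in time $1/n$ is only about $n^{-H}$, and cancelling it at every
step has Cameron--Martin norm $o(n)$. Any orbit of linear growth can thus be
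used, and the existence of one has a short direct proof.

\subsubsection*{Sources of the ideas}
From \cite{BGW26} we keep the examples, the scheme of raising a function $F$
step by step with commutator loops, the comparison with an ODE on short
intervals, and the use of Borell's inequality. Covering by Cameron--Martin
translates is familiar from small ball theory \cite{KL93}, and counting
open-loop controls from invariance entropy \cite{CK09}. Following a skeleton
in small steps is a standard way to bound densities from below \cite{Bal06}.
The Lyapunov functions are built like correctors in periodic homogenisation.
Linear growth of orbits belongs to the known rotation theory of torus flows
\cite{FM90,Pei03,BH21}. Our proof of it combines Siegel's closed transversal
\cite{Sie45} with Schwartzman's pairing of orbits and closed forms
\cite{Sch57}. No result of the papers named in this paragraph is assumed.

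\subsection{Organisation of the paper}

Section \ref{sec:prelim} contains the common tools. Theorems E and A(ii) are
proved in Section \ref{sec:rough}, Theorem B in Section \ref{sec:examples},
Theorems C and A(i) in Section \ref{sec:young}, and Theorem D in Section
\ref{sec:torus}.

\section{Fractional Brownian motion and Cameron--Martin shifts}
\label{sec:prelim}

Let $\mu$ be the law of $B$ on $C_0([0,1];\R^d)$ and let $\HH$ be its
Cameron--Martin space. We write $X^w$ for the solution of \eqref{eq:SDE}
driven by $w$, and $|h|_J$ for the length of a path $h$ on an interval $J$. If
$q$ is a continuous path of finite length, $\Psi_q(x)$ is the endpoint of the
solution of $dz=V(z)\,dq$ started at $x$. The constants $c,C>0$ may change
from line to line. They never depend on $n$, $R$, $w$ or $h$.

\subsection{Estimates for the Cameron--Martin norm}

With the unitary Fourier transform, each component of $B$ has covariance
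\[
\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big)
=c_H\int_\R\widehat{\mathbf 1_{[0,s]}}\;\overline{\widehat{\mathbf 1_{[0,t]}}}\;
|\xi|^{1-2H}\,d\xi .
\]
Hence its reproducing kernel space $\HH$ consists of the paths
\begin{equation}\label{eq:spec}
h_t=\int_\R g\;\overline{\widehat{\mathbf 1_{[0,t]}}}\,d\xi,
\qquad g(-\xi)=\overline{g(\xi)},\qquad
\E(g):=\int_\R|g|^2|\xi|^{2H-1}d\xi<\infty,
\end{equation}
and $c_H\|h\|_\HH^2$ is the minimum of $\E(g)$ over all $g$ representing $h$
(see, for example, \cite{Pic10}). When $g=\hat f$ with $f\in L^2$, the formula
reads $h_t=\int_0^tf$.

\begin{lem}\label{lem:norm}
Let $h_t=\int_0^tf$, where $|f|\le a$ and $f$ vanishes outside $[0,1]$. Let
$\nu\ge1$.
\begin{enumerate}
\item[\textup{(i)}] If $H<1/2$, then $\|h\|_\HH\le C_Ha$.
\item[\textup{(ii)}] If $H<1/2$, $h_1=0$ and $\sup|h|\le a/\nu$, then
$\|h\|_\HH\le C_Ha\nu^{H-1/2}$.
\item[\textup{(iii)}] If $H>1/2$ and $f$ has total variation at most $a\nu$ on
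$\R$, then $\|h\|_\HH\le C_Ha\nu^{H-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Splitting at $|\xi|=1$ gives
$\E(\hat f)\le H^{-1}\|\hat f\|_\infty^2+\|f\|_2^2\le Ca^2$.

(ii) Extend $h$ by zero, so that $|\hat f|=|\xi||\hat h|$. Splitting at
$|\xi|=\nu$ gives
\[
\E(\hat f)\le\nu^{2H+1}\|h\|_2^2+\nu^{2H-1}\|f\|_2^2\le2a^2\nu^{2H-1}.
\]

(iii) For $s>0$ we have
$\|f(\cdot+s)-f\|_2^2\le2a\|f(\cdot+s)-f\|_1\le4a^2\min(1,\nu s)$. By scaling,
$\int_0^\infty|e^{is\xi}-1|^2s^{-2H}ds=c|\xi|^{2H-1}$. Plancherel's theorem and
$1<2H<2$ now give
\[
\E(\hat f)=C\int_0^\infty\|f(\cdot+s)-f\|_2^2\,s^{-2H}ds\le Ca^2\nu^{2H-1}.
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:polygon}
Let $H>1/2$ and $h\in\HH$, and let $\ell$ interpolate $h$ linearly between the
times $j/n$. Then $h$ is absolutely continuous and, with norms in $L^2[0,1]$,
\[
\|\dot h-\dot\ell\|_2\le Cn^{1/2-H}\|h\|_\HH,\qquad
\|\dot\ell\|_2\le\|\dot h\|_2\le C\|h\|_\HH .
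\]
\end{lem}

\begin{proof}
Take the minimal $g$ in \eqref{eq:spec}. Let $f_1,f_2$ be the inverse Fourier
transforms of $g\mathbf 1_{|\xi|\le n}\in L^1$ and
$g\mathbf 1_{|\xi|>n}\in L^2$. Then $\dot h=f_1+f_2$ on $[0,1]$, with
\[
\|f_1'\|_2^2\le n^{3-2H}\E(g),\qquad \|f_2\|_2^2\le n^{1-2H}\E(g).
\]
The function $\dot\ell$ is the orthogonal projection of $\dot h$ onto the
functions constant on each grid interval. Poincar\'e's inequality on these
intervals gives $\|\dot h-\dot\ell\|_2\le n^{-1}\|f_1'\|_2+\|f_2\|_2$, which is
the first estimate. The bound on $\|\dot h\|_2$ follows from the case $n=1$,
since $|h_1|\le\|h\|_\HH$.
\end{proof}

\subsection{Comparison with an ODE on a short interval}

Fix an exponent $\gamma<H$ as follows:
\begin{equation}\label{eq:gamma}
\gamma=\frac{2H}{2H+1}\in\Big(\frac12,H\Big)\quad\text{if }H>\frac12,
\qquad
\gamma\in\Big(\frac14,H\Big)\quad\text{if }H<\frac12.
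\end{equation}
Put $p=1/\gamma<4$. We use two basic facts of rough path theory.
\begin{itemize}
\item[(R1)] Almost every $w$ has a canonical lift $\mathbf w$ to a geometric
$\gamma$-H\"older rough path. Moreover, simultaneously for all $h\in\HH$, the
lift of $w+h$ is the translate of $\mathbf w$ by $h$, obtained by expanding
the iterated integrals multilinearly \cite{CQ02}, \cite[Chapter 15]{FV10}.
\item[(R2)] For $C_b^{\lfloor p\rfloor+1}$ vector fields, the solution is a
Lipschitz function of the driver on each set of bounded $p$-variation,
uniformly in the starting point, for the distance
\[
\rho(\mathbf x,\mathbf y)=\max_{i\le\lfloor p\rfloor}\ \sup_{\mathcal P}
\Big(\sum_{J\in\mathcal P}|\mathbf x^i_J-\mathbf y^i_J|^{p/i}\Big)^{i/p}.
\]
Here $\mathcal P$ runs over the partitions of the time interval
\cite[Theorem 10.38]{FV10}.
\end{itemize}
For the rest of the paper, fix a Borel set $G$ with $\mu(G)\ge1/2$ on which
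(R1) holds and the $\gamma$-H\"older norm of $\mathbf w$ is bounded. For
$w\in G$, the point $X_t^{w+h}$ depends on $h$ only through its restriction to
$[0,t]$.

\begin{lem}\label{lem:step}
Let $w\in G$, $h\in\HH$, $x\in\R^N$ and $J=[s,t]\subset[0,1]$. Let $q$ be a
continuous path on $J$, and suppose that $|h|_J,|q|_J\le K$. Then
\[
|X_t^{w+h}-\Psi_q(x)|\le C_K\big(|X_s^{w+h}-x|+|h-q|_J+|J|^\gamma\big).
\]
\end{lem}

\begin{proof}
Treat time as an extra driver. Let $\mathbf x,\mathbf y$ be the lifts of
$\tau\mapsto(w_\tau+h_\tau,\tau)$ and $\tau\mapsto(h_\tau,0)$ on $J$. For
$J'\subset J$, the difference $\mathbf x^i_{J'}-\mathbf y^i_{J'}$ is a sum of
iterated integrals, each with at least one factor $dw$ or $d\tau$. Integrating
the factors $dw$ first produces increments of $\mathbf w$, and the remaining
integrals are Stieltjes integrals. Thus
\[
|\mathbf x^i_{J'}-\mathbf y^i_{J'}|
\le C|J'|^\gamma\big(|J'|^\gamma+|h|_{J'}\big)^{i-1}.
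\]
Since $\gamma p=1$, H\"older's inequality gives
$\rho(\mathbf x,\mathbf y)\le C_K|J|^\gamma$. By (R2), $X_t^{w+h}$ is within
$C_K|J|^\gamma$ of the endpoint of the solution of $dz=V(z)\,dh$ on $J$ started
at $X_s^{w+h}$. Gronwall's inequality compares this endpoint with $\Psi_q(x)$
and gives the other two terms.
\end{proof}

\subsection{From shifts to probabilities}

For the upper estimate we use Borell's inequality \cite[Theorem 4.3]{Led94}.
Since $\mu(G)\ge1/2$, it gives, for every measurable $A$,
\begin{equation}\label{eq:Borell}
A\cap\{w+h:\ w\in G,\ \|h\|_\HH\le b\}=\emptyset
\quad\Longrightarrow\quad\mu(A)\le e^{-b^2/2}.
\end{equation}
All the lower estimates come from the next lemma.

\begin{lem}\label{lem:count}
Let $A$ be measurable and let $S$ be a finite subset of
$\{h:\|h\|_\HH\le b\}$. If for each $w\in G$ there is $h\in S$ with $w+h\in A$,
then $\mu(A)\ge(2|S|)^{-2}e^{-b^2}$.
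\end{lem}

\begin{proof}
The sets $A-h$ cover $G$, so one of them has measure at least $1/(2|S|)$. By
the Cameron--Martin theorem, $\mu(A-h)=\int_AZ\,d\mu$, where $\log Z$ is
Gaussian with mean $-\|h\|_\HH^2/2$ and variance $\|h\|_\HH^2$. The
Cauchy--Schwarz inequality gives
$\mu(A-h)^2\le\mu(A)\int Z^2d\mu\le\mu(A)e^{b^2}$.
\end{proof}

\section{Lower tail estimates in the rough regime}\label{sec:rough}

This section proves Theorems E and A(ii). Its first two subsections are valid
in both regimes.

\subsection{A general criterion}

Put $\Delta_j=[j/n,(j+1)/n]$. The \emph{concatenation} of $n$ Lipschitz paths
$q_0,\dots,q_{n-1}:[0,1]\to\R^d$ is the path $h$ with $h_0=0$ and
$\dot h_t=n\dot q_j(nt-j)$ on $\Delta_j$.

\begin{defn}
A finite set $\Q$ of piecewise linear paths $[0,1]\to\R^d$ is an \emph{ascent
family} if there are a Lipschitz function $F$ and $a>0$ such that
\[
\max_{q\in\Q}F(\Psi_q(x))\ge F(x)+a\qquad\text{for every }x\in\R^N.
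\]
\end{defn}

This is a finite variant of Condition (G) in \cite[Section 3.1]{BGW26}.

\begin{prop}\label{prop:criterion}
Let $\Q$ be an ascent family and $\beta\ge1$. Suppose that, for all $n$, every
concatenation $h$ of $n$ members of $\Q$ satisfies
$\|h\|_\HH^2\le Cn^\beta$. Then $X_1$ has a $\beta$-Weibull lower tail.
\end{prop}

\begin{proof}
Fix $w\in G$. Choose $q_0,q_1,\dots$ in turn, with $q_j\in\Q$ maximising
$F(\Psi_q(X_{j/n}^{w+h}))$. This is legitimate because $X^{w+h}_{j/n}$ depends
only on the earlier choices. By Lemma \ref{lem:step},
\[
F(X^{w+h}_{(j+1)/n})\ge F(X^{w+h}_{j/n})+a-Cn^{-\gamma}.
\]
Summing over $j$ gives $|X_1^{w+h}-x_0|>cn$ for large $n$. There are at most
$|\Q|^n$ concatenations, so Lemma \ref{lem:count} yields
\[
\PP(|X_1-x_0|>cn)\ge\tfrac14|\Q|^{-2n}e^{-Cn^\beta}.
\]
Take $n=\lceil R/c\rceil$ and use $\beta\ge1$.
\end{proof}

\subsection{Constructing ascent families}

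\begin{lem}\label{lem:family}
Under Condition \textup{(NC)} there is an ascent family consisting of loops.
Under uniform ellipticity there is an ascent family.
\end{lem}

\begin{proof}
We use the classical commutator paths. Write a product for successive
traversal and $q^{-1}$ for reversal. Let $q_{(i)}$ be the unit segment in the
$i$-th coordinate direction, and set
$q_{(i,I)}=q_{(i)}q_Iq_{(i)}^{-1}q_I^{-1}$. Then $q_I$ is a loop if $|I|\ge2$.

For such a path $q$, the Taylor series of
$\delta\mapsto F(\Psi_{\delta q}(x))$ is $(T_qF)(x)$, where $T_q$ is the ordered
product of the formal series $e^{\pm\delta V_i}$ belonging to its segments. The
identity $PQP^{-1}Q^{-1}=1+[P-1,Q-1]P^{-1}Q^{-1}$ shows by induction that
$T_{q_I}=1+\delta^{|I|}V_I+O(\delta^{|I|+1})$. Reversal inverts $T_q$. Therefore
\[
F\big(\Psi_{\delta q_I^{\pm1}}(x)\big)
=F(x)\pm\delta^{|I|}V_IF(x)+O(\delta^{|I|+1}),\qquad |I|\le r.
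\]
The remainder is uniform in $x$, because the fields are $C_b^\infty$ and
$DF,\dots,D^{r+1}F$ are bounded. Let $\kappa$ be the infimum in (NC). For a small
fixed $\delta$, the set $\{\delta q_I^{\pm1}:2\le|I|\le r\}$ is an ascent family
with $a=\kappa\delta^r/2$.

In the elliptic case take $F(x)=x^1$. Then $\sum_i(V_iF)^2\ge\lambda$, so the
same argument applies with words of length one.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorems E and A(ii)]
Let $h$ be a concatenation of $n$ members of the family in Lemma
\ref{lem:family}. Then $|\dot h|\le Cn$, so $\|h\|_\HH^2\le Cn^2$ by Lemma
\ref{lem:norm}(i). If the members are loops, then also $h_1=0$ and
$\sup|h|\le C$. In that case Lemma \ref{lem:norm}(ii) with $\nu=n$ gives
$\|h\|^2_\HH\le Cn^{2H+1}$. Proposition \ref{prop:criterion} applies with
$\beta=2$ and $\beta=2H+1$ respectively.
\end{proof}

\section{Elliptic examples with $(2H+1)$-Weibull upper tail}
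\label{sec:examples}

Theorem B follows from the next statement, which includes both examples of
\cite[Section 4]{BGW26}. In each case $V\in C_b^\infty$ and
$VV^T=\mathrm{id}$.

\begin{thm}\label{thm:examples}
Let $H>1/2$, and let $V$ be one of the following.
\begin{enumerate}
\item[\textup{(a)}] $N=1$, $d=2$ and $V(x)=(\cos\pi\eta(x),\sin\pi\eta(x))$, with
$\eta$ smooth and $\eta(x+1)=\eta(x)+1$.
\item[\textup{(b)}] $N=d=2$ and $V(x)$ is the rotation through the angle
$\eta(|x|)$, with $\eta$ smooth, constant near $0$, and $\eta(r)=r$ for $r\ge2$.
\end{enumerate}
Then $\PP(\sup_{t\le1}|X_t|>R)\le e^{-cR^{2H+1}}$ for all large $R$.
\end{thm}

\subsection{Lyapunov functions for constant controls}

\begin{lem}\label{lem:Lyap}
In both cases there is $L$ such that, for every unit vector $u\in\R^2$, some
$C^1$ function $f_u$ on $\{|x|>2\}$ satisfies
\[
\big|f_u(x)-|x|\big|\le L,\qquad|\nabla f_u(x)|\le L,\qquad
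\langle\nabla f_u(x),V(x)u\rangle\le L/|x|.
\]
\end{lem}

\begin{proof}
Write $u=(\cos\alpha,\sin\alpha)$ and $y^\pm=\max(\pm y,0)$.

(a) The function $W=Vu=\cos(\pi\eta-\alpha)$ satisfies $W(x+1)=-W(x)$, attains
the value $1$, and is Lipschitz uniformly in $u$. Hence $W^+$ and $W^-$ have the
same mean $b$ over a period, and $b$ is bounded below uniformly in $u$. Set
\[
f_u(x)=\frac1b\int_0^xW^-\quad(x>0),\qquad
f_u(x)=\frac1b\int_x^0W^+\quad(x<0).
\]
The first two bounds follow from periodicity, and $f_u'W\le0$.

(b) Use polar coordinates $(r,\varphi)$ and put $\theta=r+\alpha-\varphi$. The
radial and angular components of $Vu$ are $\cos\theta$ and $\sin\theta$. Since
$\pi(\cos\theta)^-$ has mean one, there is a $2\pi$-periodic $C^1$ function
$\zeta$ with $1+\zeta'(\theta)=\pi(\cos\theta)^-$. Set
\[
f_u=r+\zeta(r+\alpha-\varphi).
\]
This is single valued and satisfies the first two bounds. Moreover,
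\[
\langle\nabla f_u,Vu\rangle
=\pi(\cos\theta)^-\cos\theta-\frac{\zeta'(\theta)\sin\theta}{r}
\le\frac{\pi}{r}.\qedhere
\]
\end{proof}

\subsection{The upper estimate}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
By \eqref{eq:Borell}, it is enough to show that for all large $n$,
\begin{equation}\label{eq:goal}
w\in G,\quad\|h\|_\HH\le n^{H+1/2}
\quad\Longrightarrow\quad\sup_{t\le1}|X_t^{w+h}|\le Cn .
\end{equation}
Indeed, this gives $\PP(\sup_t|X_t|>Cn)\le\exp(-n^{2H+1}/2)$. Fix such $w$ and
$h$, and write $X=X^{w+h}$.

Let $n\ge2L+6$ and put $F_u=\max(n,f_u)$. This equals $n$ for $2<|x|\le n/2$,
and we extend it by $n$ to $|x|\le2$. By Lemma \ref{lem:Lyap}, $F_u$ is
$L$-Lipschitz, differs from $\max(n,|x|)$ by at most $L$, and increases at rate
at most $2L/n$ along the flow of $Vu$.

Let $\ell$ be the polygon of Lemma \ref{lem:polygon}, and let $u_j$ be its
direction on $\Delta_j$ (any unit vector if $\ell$ is constant there). That
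lemma gives
\begin{equation}\label{eq:lengths}
|h-\ell|_{[0,1]}\le Cn,\qquad
\|\dot\ell\|_2\le\|\dot h\|_2\le Cn^{H+1/2}.
\end{equation}
Cut each $\Delta_j$ into $\lceil n^{2H}\rceil$ equal cells. The total number $m$
of cells lies between $n^{2H+1}$ and $2n^{2H+1}$. By \eqref{eq:lengths} and
Cauchy--Schwarz, $h$ and $\ell$ have length at most $C$ on each cell.

Let $J=[s,t]$ lie in a cell of $\Delta_j$. On $J$, the ODE driven by $\ell$
follows the flow of $Vu_j$ for time $|\ell|_J$. Lemma \ref{lem:step} with
$q=\ell$ and $x=X_s$ therefore gives
\[
F_{u_j}(X_t)-F_{u_j}(X_s)
\le\frac{2L}{n}|\ell|_J+C\big(|h-\ell|_J+m^{-\gamma}\big).
\]
Sum over the cells up to any time $t\le1$, the last cell possibly being
incomplete. There are fewer than $n$ changes from $F_{u_j}$ to $F_{u_{j+1}}$,
and each costs at most $2L$. Hence
\[
|X_t|\le\max(n,|x_0|)+2Ln
+C\Big(\frac{|\ell|_{[0,1]}}{n}+|h-\ell|_{[0,1]}+m^{1-\gamma}\Big).
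\]
The first two terms in the bracket are $O(n)$ by \eqref{eq:lengths}. So is the
third, since $1-\gamma=1/(2H+1)$ by \eqref{eq:gamma}. This proves
\eqref{eq:goal}.
\end{proof}

\section{Lower tail estimates in Young's regime}\label{sec:young}

Both results of this section are instances of Proposition
\ref{prop:criterion}.

\begin{proof}[Proof of Theorem C]
Let $q(t)=tu$. Condition (H) and the chain rule show that $\{q\}$ is an ascent
family. The concatenation of $n$ copies of $q$ is $nq$, and $q\in\HH$ by Lemma
\ref{lem:norm}(iii). Thus Proposition \ref{prop:criterion} applies with
$\beta=2$. Since $p<2$, fact (R2) requires only $C_b^2$ vector fields.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
Let $h$ be a concatenation of $n$ members of the family in Lemma
\ref{lem:family}. Then $\dot h$ is a step function of size $O(n)$ with $O(n)$
jumps. Lemma \ref{lem:norm}(iii) with $a=Cn$ and $\nu=n$ gives
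$\|h\|_\HH^2\le Cn^{2H+1}$. Apply Proposition \ref{prop:criterion} with
$\beta=2H+1$.
\end{proof}

\section{Planar periodic elliptic systems have Gaussian lower tail}
\label{sec:torus}

Call an integral curve $(z_t)_{t\ge0}$ \emph{ballistic} if $|z_t-z_0|\ge ct$ for
some $c>0$ and all large $t$. Theorem D follows at once from two propositions,
of which the first holds in every dimension.

\begin{prop}\label{prop:track}
Let $H>1/2$ and let the system be uniformly elliptic. If $Vu$ has a ballistic
integral curve for some $u\in\R^d$, then $X_1$ has a Gaussian lower tail.
\end{prop}

\begin{prop}\label{prop:orbit}
Under the hypotheses of Theorem D, $V_1$ has a ballistic integral curve.
\end{prop}

\subsection{Following an orbit}

\begin{proof}[Proof of Proposition \ref{prop:track}]
Let $z$ be the ballistic curve. Put $D=|x_0-z_0|+1$ and
$V^\dagger=V^T(VV^T)^{-1}\in C_b^\infty$.

\medskip\noindent(i) \emph{Removing an error in one step.}
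For $j\ge0$ and $|e|\le D$, let $y_t=z_{j+t}+(1-t)e$ for $0\le t\le1$. Define a
control $q_{j,e}$ by
\[
\dot q_{j,e}(t)=u+V^\dagger(y_t)\big[(V(z_{j+t})-V(y_t))u-e\big].
\]
Then $V(y_t)\dot q_{j,e}(t)=\dot y_t$. The square bracket and its time
derivative are $O(|e|)$. Thus, uniformly in $j$,
\begin{equation}\label{eq:correct}
\Psi_{q_{j,e}}(z_j+e)=z_{j+1},\qquad
|\dot q_{j,e}-u|+|\ddot q_{j,e}|\le C|e|.
\end{equation}
In particular, all these controls have length at most some $K$.

\medskip\noindent(ii) \emph{A finite set of shifts.}
With $C_K$ from Lemma \ref{lem:step}, put $M=C_K(\sqrt N+1)$ and
\[
\Lambda_n=\{e\in n^{-\gamma}\Z^N:\ |e|\le(M+\sqrt N)n^{-\gamma}\}.
\]
Take $n$ so large that $(M+\sqrt N)n^{-\gamma}\le1$. Let $S_n$ be the set of
concatenations of $q_{0,e_0},\dots,q_{n-1,e_{n-1}}$, where $e_0=x_0-z_0$ and
$e_1,\dots,e_{n-1}\in\Lambda_n$. The size of $\Lambda_n$ does not depend on $n$,
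so $|S_n|\le C^n$.

Given $w\in G$, we choose the $e_j$ in turn so that
\begin{equation}\label{eq:induct}
|X^{w+h}_{j/n}-z_j-e_j|\le\sqrt N\,n^{-\gamma}.
\end{equation}
This holds for $j=0$. If it holds for $j$, then Lemma \ref{lem:step} and
\eqref{eq:correct} give $|X^{w+h}_{(j+1)/n}-z_{j+1}|\le Mn^{-\gamma}$. Rounding
this difference to the lattice produces $e_{j+1}\in\Lambda_n$ satisfying
\eqref{eq:induct}. The last step gives $|X_1^{w+h}-z_n|\le1$.

\medskip\noindent(iii) \emph{The norm of the shifts.}
Let $h^0\in S_n$ correspond to $e_1=\dots=e_{n-1}=0$. Its derivative equals $nu$
on $(1/n,1)$, and has supremum and total variation $O(n)$ by
\eqref{eq:correct}. Lemma \ref{lem:norm}(iii) with $\nu=1$ gives
$\|h^0\|_\HH\le Cn$. For any $h\in S_n$, the derivative of $h-h^0$ has supremum
$O(n^{1-\gamma})$ and total variation $O(n^{2-\gamma})$, again by
\eqref{eq:correct}. The same lemma with $\nu=n$ gives
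\[
\|h-h^0\|_\HH\le Cn^{H+1/2-\gamma}\le Cn,
\]
because $\gamma>1/2$ and $H<1$.

\medskip
Lemma \ref{lem:count} now yields $\PP(|X_1-z_n|\le1)\ge e^{-Cn^2}$. On this event
$|X_1-x_0|\ge cn-D$, which proves the proposition.
\end{proof}

\subsection{Existence of a ballistic orbit}

We use two textbook facts. First, a closed orbit of a smooth vector field on
$\R^2$ encloses a zero of the field \cite[Chapter 3]{Per13}. Second, by
Birkhoff's recurrence theorem, a flow on a compact metric space has a
\emph{uniformly recurrent} point, that is, a point whose return times to each
of its neighbourhoods have bounded gaps. Any point of a minimal set has this
property.

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
Let $\phi$ and $\psi$ be the flows of $V_1$ and $V_2$ on $\R^2$. Choose $z$ whose
image in $\R^2/\Z^2$ is uniformly recurrent for $\phi$. The map
$(t,s)\mapsto\phi_t(\psi_{-s}(z))$ is a local diffeomorphism at the origin.
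Recurrence therefore gives $T>0$, $s\in\R$ and $k\in\Z^2$ with
\begin{equation}\label{eq:return}
\phi_T(z)-\psi_{-s}(z)=k.
\end{equation}
If $s=0$, then $k\ne0$ because $V_1$ has no zeros. In that case
$\phi_{jT}(z)=z+jk$ for all $j$, and the orbit is ballistic. Otherwise we may
assume $s>0$, after replacing $V_2$ by $-V_2$ if necessary.

\medskip\noindent(i) \emph{A closed transversal.}
The derivative of the left side of \eqref{eq:return} in $(T,s)$ is the
invertible matrix $V(\phi_T(z))$. By the implicit function theorem,
\eqref{eq:return} still has a solution $T',s'>0$ when $\phi$ is replaced by the
flow of $V_1+\varepsilon V_2$, for a small $\varepsilon>0$. Follow that field for
time $T'$, and then $V_2$ for time $s'$. This gives a piecewise smooth curve
$\sigma$ from $z$ to $z+k$. Along it, $\det(V_1(\sigma),\dot\sigma)$ equals
$\varepsilon\det V(\sigma)$ or $\det V(\sigma)$, so it has one sign and is
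bounded away from zero. Orient the plane so that it is positive.

\medskip\noindent(ii) \emph{A monotone function.}
Let $\chi\ge0$ be smooth and $\Z^2$-periodic, with $\chi(0)>0$, and supported
within distance $\delta$ of $\Z^2$. Define a smooth periodic $1$-form by
\[
\omega_x(v)=\int_0^{T'+s'}\chi(x-\sigma_\tau)\det(v,\dot\sigma_\tau)\,d\tau .
\]
It is closed, since
\[
\partial_1\omega_2-\partial_2\omega_1
=-\int_0^{T'+s'}\langle\nabla\chi(x-\sigma_\tau),\dot\sigma_\tau\rangle\,d\tau
=\chi(x-z-k)-\chi(x-z)=0 .
\]
Hence $\omega=dF$ for a Lipschitz function $F$ on $\R^2$. Wherever
$\chi(x-\sigma_\tau)\ne0$ we have $|V_1(x)-V_1(\sigma_\tau)|\le C\delta$. For
small $\delta$, step (i) then gives $\det(V_1(x),\dot\sigma_\tau)>0$ there. So
the periodic function $V_1F=\omega(V_1)$ is nonnegative everywhere, and it is
positive at $z=\sigma_0$.

\medskip\noindent(iii) \emph{Linear growth.}
The continuous periodic function $F\circ\phi_1-F$ is positive at $z$, and so
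exceeds some $b>0$ on a neighbourhood of $z$ in the torus. The orbit of $z$
visits this neighbourhood with bounded gaps, and $F$ never decreases along the
orbit. Thus $F(\phi_t(z))-F(z)\ge ct$ for large $t$. As $F$ is Lipschitz, the
orbit is ballistic.
\end{proof}

This completes the proof of Theorem D.

\end{document}
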